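\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Blind Robots and Mazes in a Half-Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\it blind robot} walks on an unknown subgraph of $\Z^2$ by following a
fixed sequence of compass directions, staying put whenever the required
edge is missing. Leader and Spink asked whether one sequence can take the
robot to every accessible vertex of every such maze. David and Tiba
conjectured that this is impossible even in a strip seven columns wide.
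We disprove their conjecture. In fact a single sequence works for all
strips, and for all half-planes, parallel to the axes. The proof combines
a category argument with a dichotomy: far along the boundary of a maze,
either every word acts periodically, or arbitrarily many robots can be
driven to one vertex.
\end{abstract}

\section{Introduction}

In 2011, Leader and Spink posed the following problem (see \cite{DT}).
Some edges of the square lattice are deleted, and a robot is placed at a
vertex. It is then given instructions from the set $\{N,S,E,W\}$. It obeys
an instruction if the corresponding edge is present and ignores it
otherwise, and it reports nothing. Can we write down, in advance, an
infinite list of instructions that is sure to take it to every accessible
vertex?

\begin{dfn}
A {\em maze} is a spanning subgraph of $\Z^2$, and a {\em word} is a finite
sequence of instructions. An infinite sequence of instructions
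{\em explores} a component of a maze if, from any starting vertex in that
component, the robot visits every vertex of it infinitely often.
\end{dfn}

Any countable family of mazes can be handled one maze at a time. For an
uncountable family the difficulty is that instructions cannot be undone.
For example, $EW$ fixes a robot in the middle of a corridor but displaces
one at its eastern end. While we attend to one possible maze, the robots
in the others drift into new territory, where the possibilities multiply.

Aru, Groenland, Johnston, Narayanan, Roberts and Scott \cite{Aru} showed
that a uniformly random sequence almost surely fails on some maze, and
they restate the question as their Problem 4.4. David and Tiba \cite{DT}
found a sequence that works whenever only finitely many vertical edges are
missing and these lie in consecutive columns. They conjectured that the
answer in general is negative. As one of their main reasons they give a
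stronger conjecture \cite[Conjecture 8.5]{DT}: that no sequence works for
all the mazes having no edge between columns $-4$ and $-3$ and none between
columns $3$ and $4$.

Every component of such a maze lies in a strip or a half-plane. The
stronger conjecture is therefore refuted by our main result.

\begin{thm}\label{main}
There is a sequence of instructions that explores every component, of
every maze, that misses some row or some column of $\Z^2$.
\end{thm}

\noindent It follows that on an arbitrary maze this sequence can fail only
by sending the robot unboundedly far in all four directions (Remark
\ref{four}). We do not settle the question for the whole plane.

Two devices in the proof come from \cite{DT}: covering a class of mazes by
countably many subclasses, and inserting an auxiliary word between the
moves of a sweep. We also use the method of Friedman \cite{Fr} and Kari
\cite{Ka} from the road coloring problem, in which a largest synchronizable
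set gives rise to linear equations.

In Section \ref{sec.hops} we use planarity to move the robot in small steps
along the top row of its component. Section \ref{sec.merge} proves the
dichotomy mentioned in the abstract. Section \ref{sec.half} combines the
two to prove Theorem \ref{main}. The idea there is to push all possible
robots along the top row toward the destination, sending each one down to
it on arrival. Each such detour sets the other robots back, but once enough
of them have merged the detours are too rare to matter.

\section{Hops}\label{sec.hops}

We write $vw$ for the position of a robot that starts at $v$ and follows
the word $w$, and $|w|$ for the length of $w$. Edges, paths and distances
are always those of the maze. The vertices of a row are ordered from west
to east. A robot {\em rises} if it visits a row above the one where it
started, and an {\em exit} is a vertex with an edge leading north.

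\begin{dfn}
Let $v$ lie in row $h$, and let $k\geq0$. The {\em $k$-cell} $C_k(v)$
consists of the vertices of row $h$ joined to $v$ by a path in rows
$h-k,\dots,h$. Those for which the path can be chosen within $\rho$ columns
of $v$ form the set $U_{k,\rho}(v)$. We put
$C_{-1}(v)=U_{-1,\rho}(v)=\{v\}$.
\end{dfn}

\begin{lem}\label{plane}
Let $k\geq0$, and consider only paths in the rows $\leq0$. Let $u<w$ be
vertices of row $0$ joined by a path $\alpha$ in the columns $a,\dots,b$,
and let $Q=[a,b]\times[-k,0]$. Let $v$ be any vertex of row $0$ between $u$
and $w$ that is joined to $u$.
\begin{enumerate}
\item[(i)] If $\alpha$ lies in $Q$, then $v$ is joined to $u$ in $Q$.
\item[(ii)] If $w\in C_k(u)$, then $w$ is joined to $u$ in $Q$.
\item[(iii)] If $u$ and $w$ are adjacent to the same $k$-cell $D$ of row
$-1$, then so is some vertex of $C_k(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
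Close $\alpha$ to a Jordan curve by an arc above row $0$. Then $v$ is on or
inside the curve, and a path $\beta$ from $v$ to $u$ stays inside until it
first meets $\alpha$. This gives (i).

For (iii), choose $\alpha$ with its interior vertices in rows
$-k-1,\dots,-1$. Before meeting $\alpha$, the path $\beta$ stays in the
rows $\geq-k$. So its last vertex in row $0$, up to and including that
meeting, belongs to $C_k(v)$ and is adjacent to $D$.

For (ii), suppose that $\alpha$ leaves $Q$. Its initial and final portions
are then disjoint paths in $Q$ from $u$ and from $w$ to row $-k$. A path
from $u$ to $w$ in rows $-k,\dots,0$ has a subpath joining these two
portions and otherwise avoiding them. That subpath lies between them, and
so in $Q$.
\end{proof}

By (i), the $k$-cells contained in a $(k+1)$-cell are intervals of it. We
may thus speak of the {\em next} $k$-cell to the east or west, always within
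the same $(k+1)$-cell.

\begin{dfn}
For $k\geq0$, let $A_k$ be the set of words under which, in every maze and
from every vertex, the robot is never more than $k$ rows below the highest
row it has visited so far, and finishes in the highest row it has visited.
Let $A_{-1}$ consist of the powers of $N$.

An {\em east $k$-hop} is a word in $A_{k+1}$ such that, in every maze and
from every $v$, until the robot rises it visits the row of $v$ only in
$C_k(v)$ and in the next $k$-cell to the east. {\em West $k$-hops} are
defined likewise.
\end{dfn}

Each $A_k$ is closed under concatenation. A word in $A_k$ either makes the
robot rise or leaves it in its own $k$-cell, and it counts as a $k$-hop in
both directions. Everything in this section also holds with east and west
interchanged.

\begin{prop}\label{hops}
The following hold for every $k\geq-1$.
\begin{enumerate}
\item[(a)] For each $\rho$ there is a word $L_{k,\rho}\in A_k$ such that,
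in every maze, a robot starting at $v$ rises if $U_{k,\rho}(v)$ contains an
exit, and, if it does not rise, ends at or west of every vertex of
$U_{k,\rho}(v)$.
\end{enumerate}
Now fix a maze, a $k$-cell $C$, and a nonempty set $X\subseteq C$
containing all the exits of $C$.
\begin{enumerate}
\item[(b)] For each $u\in C$, some word in $A_k$ takes some vertex of $X$
to $u$.
\item[(c)] If $C'$ is the next $k$-cell to the east, then under some east
$k$-hop, started at some vertex of $X$, the robot ends in $C'$ or first
rises from $C'$.
\end{enumerate}
\end{prop}

We denote the eastward counterpart of $L_{k,\rho}$ by $R_{k,\rho}$. The
proof is by induction, and uses the following lemma.

\begin{lem}\label{sweep}
Suppose that Proposition \ref{hops} holds for $k$, and let $\rho\geq1$.
\begin{enumerate}
\item[(i)] There is a finite list of west $k$-hops such that, whenever
$U_{k+1,\rho}(v)$ contains a vertex west of $C_k(v)$, one of them makes a
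robot at $v$ rise or takes it to the next $k$-cell.
\item[(ii)] There is a number $\rho'$, and for each $t\in A_k$ a word in
$A_{k+1}$ called the {\em west sweep} of radius $\rho$ with test $t$, with
the following properties. Let the robot start at $v$, and let
$u\in U_{k+1,\rho}(v)$ with $u\leq v$. Unless it rises first, the robot
comes to execute $t$ from a vertex $p$ with $u\in U_{k,\rho'}(p)$. Until it
has done so or has risen, it visits the row of $v$ only in the $k$-cells
from $C_k(v)$ to $C_k(u)$. If it never rises, it ends at or west of $u$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $v$, and give the set of mazes the product topology. By Lemma
\ref{plane}(ii), the hypothesis depends on finitely many edges, and so does
the conclusion for any particular hop. Each maze satisfying the hypothesis
has a suitable hop, by (a) if $C_k(v)$ has an exit and by (c) with
$X=\{v\}$ if not. By compactness, finitely many hops suffice.

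(ii) Let $g_1,\dots,g_s$ be the list for radius $2\rho$, and let $\lambda$
bound their lengths. Put $\rho'=2(\rho+\lambda)$ and $L=L_{k,\rho'+|t|}$.
The sweep is
$$tL\,(g_1tL\;g_2tL\cdots g_stL)^\rho .$$
Consider the $k$-cells from $C_k(v)$ up to but not including $C_k(u)$.
There are at most $\rho$ of them, and their west ends lie in
$U_{k+1,\rho}(v)$ by Lemma \ref{plane}(i). Inductively, the robot enters
each of these cells, and finally $C_k(u)$, at a vertex joined to $v$ within
$\rho+\lambda$ columns of $v$. Indeed, by Lemma \ref{plane}(ii), the word
$tL$ then takes it to the west end of the cell, and returns it there after
each unsuccessful hop; and one of any $s$ consecutive hops succeeds.

On entering $C_k(u)$ the robot executes $t$ as claimed, and then $L$ takes
it to or west of $u$. No later block $g_itL$ moves it east, since either
$g_i$ takes it to a more westerly cell or $L$ makes up the loss.
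\end{proof}

\begin{proof}[Proof of Proposition \ref{hops}]
For $k=-1$ use the word $N$ in (a), the empty word in (b), and $E$ in (c).
Assume the proposition for $k$. We prove it for $k+1$.

(a) Let $V_\rho$ be the west sweep of radius $\rho$ with test
$L_{k,\rho'}$. If $u\leq v$ is an exit in $U_{k+1,\rho}(v)$, then $V_\rho$
makes the robot rise from one of the $k$-cells from $C_k(v)$ to $C_k(u)$.
Let $V'$ be the corresponding east sweep. Then
$L_{k+1,\rho}=V'V_{\rho+|V'|}$ has the required properties.

(b) Among the $k$-cells that meet $X$, take one nearest to $C_k(u)$. Hop
from there to $C_k(u)$, one cell at a time, using (c) for $k$. The robot
cannot rise, since the cells it enters have no exits. Finish by using (b)
for $k$.

(c) Say that $C$ and $C'$ lie in row $0$. A path from $C$ to $C'$ in rows
$-k-2,\dots,0$ has two successive visits to row $0$ of which the first is
at or west of $\max C$ and the second at or east of $\min C'$. Both are
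adjacent to a single $(k+1)$-cell $D$ of row $-1$. By Lemma
\ref{plane}(iii), $D$ has exits leading to $C$ and to $C'$. Exits in a
common $k$-cell of $D$ lead to a common $(k+1)$-cell of row $0$. Hence $D$
contains consecutive $k$-cells $D_0,\dots,D_m$ such that $D_0$ has exits
leading to $C$, $D_m$ has exits leading to $C'$, and those between have no
exits.

By (c) for $k$, choose a hop $h_1$ from some exit $e_0$ of $D_0$ to $D_1$,
and for $0<i<m$ a hop $h_{i+1}$ from the west end of $D_i$ to $D_{i+1}$.
By (b), choose $w_0\in A_{k+1}$ taking a vertex of $X$ to $e_0N$. Put
$\lambda=\sum|h_i|$ and $L=L_{k,\rho}$, where $\rho\geq4\lambda$ is large,
and let
$$H=w_0\,S\,r,\qquad r=h_1L\,h_2L\cdots h_mL\,V_{4\lambda}\in A_{k+1}.$$
In the given maze the chosen robot passes through $D_0,\dots,D_m$ and comes
up in $C'$, where it remains unless it rises further.

It remains to check that $H$ is an east $(k+1)$-hop. Consider any maze, and
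any robot about to execute $Sr$. If $S$ is blocked there is nothing to
prove. Otherwise $S$ takes it to an exit $e$. Let $e'$ be the first exit of
$C_{k+1}(e)$ to the east of $C_k(e)$, if there is one. By Lemma
\ref{plane}(iii), $e'N$ lies in the $(k+1)$-cell of $eN$ or in the next
one. So it suffices to show that $r$ makes the robot rise, and does so from
$C_k(e)$ or $C_k(e')$.

If $h_1$ leaves the robot in $C_k(e)$, then $L$ makes it rise from there.
Otherwise, until it rises, the robot finishes each $h_i$ and each $L$ to
the east of $e$. It is then at most $\lambda$ columns from $e$, because $L$
never moves it east. By induction and Lemma \ref{plane}(i), all these
positions lie in $Z=U_{k+1,2\lambda}(e)$, as do all its visits to this row
during the $h_i$.

Suppose that some $h_i$ carried it beyond $C_k(e')$ before it rose. Then
$e'\in Z$, and the robot began the preceding $L$ at a vertex
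$p\in Z\cap C_k(e')$. But $e'\in U_{k,4\lambda}(p)$ by Lemma
\ref{plane}(ii), so it would already have risen. Thus a robot that has not
yet risen begins $V_{4\lambda}$ in $Z$ and not beyond $C_k(e')$. This sweep
makes it rise before it passes $C_k(e)$.
\end{proof}

\begin{rem}\label{climb}
For each $r$ there is a {\em climbing word} $c_r$ under which the robot
ends at least as high as every vertex within distance $r$ of its start.
Take the product of the words $L_{r_i,r_i}$ for $i=1,\dots,r$, where $r_i$
is $r$ plus the total length of the earlier factors. As long as the robot
is too low, each factor makes it rise. Note that for any word $w$, the word
$wc_{|w|}$ belongs to $A_k$, where $k$ is its length.
\end{rem}

\section{Merging Robots}\label{sec.merge}

In this section all mazes have their edges in the rows $\leq0$. A word
{\em merges} a set of vertices if it takes them all to the same vertex.

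\begin{dfn}\label{posts}
A {\em line of posts} in a maze is a sequence $p_0>p_{-1}>\cdots$ of
vertices of row $0$, with the distances between consecutive terms bounded,
that satisfies the following conditions.
\begin{enumerate}
\item There are finitely many words, called {\em east steps} and {\em west
steps}, such that for each $i<0$ every east step takes $p_i$ to $p_i$ or
$p_{i+1}$, every west step takes it to $p_i$ or $p_{i-1}$, and some step of
each kind moves it.
\item For each $r$ there is a word that, for all sufficiently negative $i$,
takes every vertex within distance $r$ of $p_i$ to a post.
\end{enumerate}
If $p_iw=p_{f(i)}$ for all $i<0$, we call $f(i)-i$ the {\em displacement
sequence} of $w$.
\end{dfn}

\begin{thm}\label{dichotomy}
Let $M$ be a maze with a line of posts. Then at least one of the following
holds.
\begin{enumerate}
\item[(A)] For every $n$, some word merges each of infinitely many disjoint
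sets of $n$ posts.
\item[(B)] Every displacement sequence is eventually periodic as
$i\to-\infty$.
\end{enumerate}
\end{thm}

For the proof we give the robot a limited sense of sight. Let $\bar a$ be
the direction opposite to $a$, and let $r_a(v)\leq\infty$ be the number of
consecutive edges leading from $v$ in direction $a$. A {\em sighted move}
is a rule of the form ``execute $b$ if $r_a=j$, and $b'$ otherwise.'' Here
$j<\infty$, and each of $b,b'$ is $a$, $\bar a$ or the empty word $1$. A
{\em sighted word} is a product of sighted moves. Ordinary words are a
special case.

\begin{lem}\label{linear}
Let words act linearly on formal sums of vertices. Every sighted word acts
as a finite combination $\sum\kappa_iw_i$ of ordinary words with
$\sum\kappa_i=1$.
\end{lem}

\begin{proof}
Put $\Delta_j=a^{j+1}\bar a^{j+1}-a^j\bar a^j$. Consider a maximal straight
segment parallel to $a$, and let $t_i$ be its vertex with $r_a=i$, if there
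is one. For $v$ on this segment, $v\Delta_j=t_{j+1}-t_j$ if $r_a(v)\leq j$
and $t_{j+1}$ exists, and $v\Delta_j=0$ otherwise. Define
$$Z_j^{\bar a}=(1-\bar a)\Delta_j,\qquad Z_{j+1}^{a}=(1-a)\Delta_j,\qquad
Z_0^a=Z_j^1=0.$$
Then $vZ_j^b$ equals $vb-v$ if $r_a(v)=j$, and is zero otherwise. The
sighted move above therefore acts as $b'+Z_j^b-Z_j^{b'}$. Its coefficients
sum to $1$, and this property passes to products.
\end{proof}

We postpone the proof of the next lemma to Section \ref{sec.pairs}.

\begin{lem}\label{pairs}
If two vertices in the same component cannot be merged by a sighted word,
then no word changes the difference of their $x$-coordinates.
\end{lem}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Suppose that (A) fails for $n+1$. By a {\em limit} we mean a limit of
translates of $M$, together with its posts, centered at posts $p_i$ with
$i\to-\infty$. A limit has posts indexed by $\Z$, all in one component, and
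no word merges $n+1$ of them.

\smallskip\noindent{\em The steps act periodically.}
Steps weakly preserve the order of the posts. So in a limit no product of
steps merges $p_0$ and $p_n$. Let $d\leq n$ be the least positive integer
such that some pair $p_i,p_{i+d}$ cannot be merged by steps. For such a
pair, an east step that moves $p_i$ must move $p_{i+d}$, and a west step
that moves $p_{i+d}$ must move $p_i$. It follows that the pair can be
shifted either way, so these implications hold for every $i$.

They therefore hold in every limit with $n!$ in place of $d$, and by
compactness they hold in this form in $M$ for all sufficiently negative
$i$. A monotone sequence of zeros and ones is eventually constant, so the
steps act on $M$ with eventual period $n!$. Hence $d$ is the same for all
limits, and monotonicity shows that $d$ itself is an eventual period.

Call the posts $p_{dj}$ {\em marked}, and from now on center all limits at
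marked posts. Far enough west, and in all limits, suitable products of
steps shift every marked post to the next one in either direction. Also,
some product sends all posts to marked posts. To see this, choose a product
whose image meets the fewest residue classes modulo $d$. It meets only one,
since two posts whose indices differ by less than $d$ can be merged by
steps, and further steps move that class to $0$.

Call $w$ {\em returning} if it takes all sufficiently western marked posts
of $M$ to marked posts. By condition 2 of Definition \ref{posts}, any
finite set of words can be made returning by appending a common suffix.

\smallskip\noindent{\em A linear equation.}
Identify the marked post $p_{dj}$ with $j$. In a given limit, let
$P\subset\Z$ be a largest set of marked posts merged by some word. Every
translate of $P$ can be merged too. Let $w$ be returning, let $\phi$ be the
map it induces on marked posts, and put $\mu_w(s)=|\phi^{-1}(s)|$. We claim
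that
\begin{equation}\label{balance}
\sum_{p\in P}\mu_w(s+p)=|P|\qquad\mbox{for all }s\in\Z .
\end{equation}
The left side is at most $|P|$, since $\phi^{-1}(P+s)$ can be merged.
Consider the bounded function
$$F(s)=\#\{j<s:\phi(j)\geq s\}-\#\{j\geq s:\phi(j)<s\},$$
which satisfies $\mu_w(s)=1+F(s)-F(s+1)$. The inequality says that the
bounded integer sequence $\sum_{p\in P}F(s+p)$ is nondecreasing in $s$. So
in every limit the averages of $F$ over $[-m,0]$ and over $[0,m]$ converge,
as $m\to\infty$, to rationals $\alpha_-\leq\alpha_+$. If
$\alpha_-=\alpha_+$, then (\ref{balance}) holds.

Suppose instead that $\alpha_-<\theta<\alpha_+$ in some limit, with
$\theta$ irrational. Define $F$ in the same way far west in $M$, and define
$H$ there by $H(s+1)-H(s)=F(s)-\theta$. Arbitrarily far west there are
intervals over which $H$ gains as much as we like, and others over which it
loses as much as we like. Take one of the first kind to the west of one of
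the second, and maximize $H$ over the smallest interval containing both.
Since $H$ has bounded increments, the maximum is attained far from both
ends. Centering at such maxima gives a limit in which $H(s)\leq H(0)$ for
all $s$. In that limit $\alpha_-\geq\theta\geq\alpha_+$, which forces
$\theta$ to be rational. This contradiction proves (\ref{balance}).

\smallskip\noindent{\em All words act periodically.}
Fix a limit. Let $T=\sum\kappa_iw_i$ be a sighted word, and let $c$ be a
suffix that makes every $w_i$ returning. Then
$\mu_{Tc}=\sum\kappa_i\mu_{w_ic}$ also satisfies (\ref{balance}), so $T$
merges at most $|P|$ marked posts. If sighted words could merge every pair
in the component of the posts, they could merge every finite subset of it.
So some pair cannot be merged, and after applying a word we may take it to
consist of marked posts $p_j,p_{j+m}$, with $m>0$ a multiple of $d$.

Steps carry this pair to every pair $p_i,p_{i+m}$. By Lemma \ref{pairs},
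all these pairs have the same horizontal offset, and every word preserves
it. Thus $f(i+m)=f(i)+m$ for every word that takes posts to posts.

We have shown that every limit of a displacement sequence of $M$ is
periodic. We finish with the argument of Morse and Hedlund \cite{MH}. If
the sequence were not eventually periodic, then for each length some block
of that length would occur infinitely often with each of two different
western neighbors. There would then be two limit sequences that agree for
$i\geq0$ and differ at $i=-1$. They cannot both be periodic, so (B) holds.
\end{proof}

\subsection{Pairs that cannot be merged}\label{sec.pairs}

\begin{proof}[Proof of Lemma \ref{pairs}]
Work in one component, and let $\cO$ be the set of pairs that no sighted
word merges. It is symmetric and is closed under sighted words. Call $u,v$
{\em horizontally alike} if they have the same $r_E$ and the same $r_W$,
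and define {\em vertically alike} similarly. It suffices to show that every
pair in $\cO$ is horizontally alike. Sighted moves give the following rule.
\begin{quote}
$(*)$ If $(u,v)\in\cO$ is not alike along some axis, then $(ua,vb)\in\cO$
whenever each of $a,b$ is a direction along that axis or is empty.
\end{quote}
A row is {\em full} if all its horizontal edges are present. Distinct
vertices of a maximal straight segment are not alike along it, unless it is
a full row. Vertices of a common vertical segment are merged by a power of
$N$.

We deal with the full rows first. A {\em stack} is a component of the
subgraph induced by the full rows. A {\em door} of a stack is a vertex
outside it and adjacent to it; a door is not on a full row. Two robots on
full rows can be slid east or west together as far as we like.

\smallskip\noindent{\em Claim 1: No pair in $\cO$ consists of a vertex of a
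stack and a door of that stack.}

We treat doors above the top row $h$ of the stack, the other case being
symmetric. Choose such a pair $(e,v)$, with $e$ a door and with the row $j$
of $v$ as high as possible. By $(*)$, the pair stays in $\cO$ when $v$ is
replaced by any vertex of row $j$. In particular $j<h$. By $(*)$ and the
choice of $j$, every exit in row $j$ is vertically alike to $e$. Such exits
exist, so $e$ is itself an exit.

Suppose that all vertices of row $j$ are exits. Then their vertical
segments all end at the same height. This height exceeds $h$, since each of
the rows $j,\dots,h$ contains an exit. So $e$ shares a vertical segment
with a vertex of row $j$, which is impossible. Hence some vertex $v$ of row
$j$ is not an exit, and $(eS,v)\in\cO$ by $(*)$.

By the choice of $j$, the instruction $N$ cannot move both members of a
pair in $\cO$ when one is in row $h$ and the other is in rows
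$j,\dots,h-1$. If there is a door above row $h$ in the column of $v$, slide
$(eS,v)$ until its first member is under that door, and apply $N$. This
shows that we could have taken that door as $e$, and we do so.

Now raise the second member of $(eS,v)$ one row at a time, by sliding it to
an exit, applying $N$, and sliding back. We obtain $(eS,v')\in\cO$, where
$v'$ is in row $h$ and in the column of $v$. Either $v'=eS$, or $v'$ is not
an exit, in which case $N$ gives $(e,v')\in\cO$. Both are impossible, and
the claim follows.

\smallskip
If the component is a single stack, the lemma is trivial. So assume that
every stack has a door.

\smallskip\noindent{\em Claim 2: A pair in $\cO$ that lies in one stack
lies in one row.}

Say there is a door above the stack, and steer the higher robot to it using
$E$, $W$ and $N$. The other robot stays strictly lower on the way, so it is
still in the stack, contrary to Claim 1.

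\smallskip
Call a pair in $\cO$ {\em loose} if it does not lie in one stack, and
moving one of its members along some edge gives another pair in $\cO$.
Suppose that $(u,v)$ and $(u,v')$ are in $\cO$ and that $vv'$ is an edge.
If this edge is vertical, then both pairs are loose, by the two claims. If
it is horizontal, they are loose provided that $u$ and $v$ are not both on
full rows. In particular, by $(*)$, a pair in $\cO$ that fails to be alike
along either axis is loose. We show that there are no loose pairs.

Suppose otherwise. Let $\ell$ be the least distance between the members of
a loose pair, and call the loose pairs at distance $\ell$ {\em minimal}.
Let $(u,v)$ be minimal, and let the word $g$ describe a shortest path from
$u$ to $v$. As both robots follow $ggg\cdots$, the first retraces the path
of the second, at most $\ell$ edges behind it. Before each instruction they
are alike along its axis, since otherwise $(*)$ would advance the first
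robot alone and give a closer loose pair. So neither robot is ever blocked.
The same is true with $u$ and $v$ interchanged. Since heights are bounded
above, we conclude that
\begin{equation}\label{level}
\mbox{the members of a minimal pair lie in the same row.}
\end{equation}
Moreover $g$ contains both horizontal and vertical instructions, since
otherwise this row would be full.

We may assume that $(u,v')\in\cO$, where $v'=vc$ is a neighbor of $v$.

\smallskip\noindent Case 1: $c$ is vertical. Write $g=a^mb\cdots$, with
$m\geq0$, $a$ horizontal and $b$ vertical. Let $u_1,v_1,v_1'$ be the images
of $u,v,v'$ under $a^m$. If $m>0$, then $u$ and $v'$ are horizontally alike,
since otherwise $(ua,v')$ would be minimal, contrary to (\ref{level}). So
$v_1'$ is displaced from $v_1$ by one unit in direction $c$. It is joined
to $u_1$ by a walk of length $\ell+1$ that begins with $b$.

The vertices $u_1$ and $v_1$ are vertically alike and have edges in
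direction $b$. If $v_1'$ were vertically alike to them, it would share a
vertical segment with $v_1$, which is impossible. So $(*)$ applies to
$(u_1,v_1')$. If $b=c$, it gives the loose pair $(u_1b,v_1)$, at distance
less than $\ell$. If $b=\bar c$, it gives the minimal pair $(u_1b,v_1')$,
contrary to (\ref{level}).

Case 1 is therefore impossible for every minimal pair. It follows that
\begin{equation}\label{vert}
\mbox{every pair in $\cO$ at distance at most $\ell$ is vertically alike.}
\end{equation}

\noindent Case 2: $c$ is horizontal. Write $g=b^mah$, with $m\geq0$, $b$
vertical, $a$ horizontal and $h$ a word. Let $u_1,v_1,v_1'$ be the images
of $u,v,v'$ under $b^m$. If $m>0$, then $u$ and $v'$ are vertically alike,
since otherwise $(ub,v')$ would contradict (\ref{level}). So again $v_1'$
is displaced from $v_1$ by one unit in direction $c$. Recall that $u_1$ and
$v_1$ are horizontally alike. There are three possibilities.

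(a) {\em $v_1v_1'$ is an edge, not in a full row.} Then $u_1$ and $v_1'$
are not horizontally alike, and $(*)$ gives the loose pair $(u_1a,v_1)$, at
distance less than $\ell$.

(b) {\em $v_1v_1'$ is an edge of a full row.} By reflection we may suppose
that $v$ lies $\tau>0$ columns east of $u$, so that $\ell\geq2m+\tau$. If
$c=W$, then $(u,v')$ is a loose pair at distance at most $2m+\tau-1$. So
$c=E$. Write $v+\tau$ for the vertex $\tau$ columns east of $v$. Sliding
along the full row shows that $(v_1,v_1+\tau)$ and $(v_1,v_1+\tau+1)$ are
in $\cO$. These pairs are not loose, so they are vertically alike. Applying
$\bar b^m$, we find that $(v,v+\tau)$ and $(v,v+\tau+1)$ are in $\cO$.

These last two pairs are not both horizontally alike, because $v$ has an
edge to the east and its row is not full. In either event $(*)$ gives
$(v',v+\tau)\in\cO$. (If the first pair is alike, then $v+\tau$ and
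$v+\tau+1$ are adjacent.) This is a loose pair at distance at most
$2m+\tau-1$.

(c) {\em $v_1v_1'$ is not an edge.} Then $m>0$ and $a=\bar c$, and $a$ is
blocked at $v_1'$. So $(u_1a,v_1')$ is loose. It is joined by the word
$g'=hcb^m$ of length $\ell$, so it is minimal. Hence robots starting at
$u_1a$, $v_1a$ and $v_1'$ all follow $h$ without being blocked, and by
(\ref{vert}) they are vertically alike throughout.

Define the {\em span} of a vertex to be the set of heights on its maximal
vertical segment. The vertices $u,v,v'$ have a common span $I$. The three
robots are always in one row, so at each moment they too have a common
span. The last two are two columns apart. We claim that these two, and the
vertex midway between them, always have span $I$. This holds initially,
when the middle vertex is $v_1$, and vertical moves preserve it. After a
horizontal move, one of the two occupies the old middle vertex, and the new
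middle vertex is the old position of the other. So horizontal moves
preserve it as well.

Thus all vertices of the shortest paths $g$ and $g'$ have span $I$. Such a
path cannot return to a column it has left, since there would be a vertical
shortcut. So its horizontal instructions are all equal. As $g=b^mah$ and
$g'=h\bar ab^m$, the word $h$ has no horizontal instructions. But then $v$
is one unit from $u$ in direction $a$, so $v'=u$. This contradicts
$(u,v')\in\cO$, and the proof is complete.
\end{proof}

\section{Mazes in a Half-Plane}\label{sec.half}

Fix a lattice path in the rows $\leq0$ from a vertex of row $0$ to a
destination $z$. Let $\cM$ be the compact space of mazes that contain this
path and have all their edges in the rows $\leq0$. The {\em rim} of such a
maze is the set of vertices of row $0$ in the component of $z$. A robot
starting on the rim cannot rise.

\begin{dfn}
A subset of $\cM$ is {\em solvable} if for every $n$ there is a word that,
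in each maze of the subset, takes every robot starting within distance $n$
of $z$ through $z$.
\end{dfn}

\begin{rem}\label{local}
The effect of a word depends only on nearby edges, so the closure of a
solvable set is solvable. Also, let $p<p'$ be rim vertices of $M$. By Lemma
\ref{plane}(i) and (ii), in all mazes sufficiently close to $M$ the rim
vertices from $p$ to $p'$ are the same, and are divided into $k$-cells in
the same way.
\end{rem}

\begin{thm}\label{open}
Every nonempty closed set $\cF\subseteq\cM$ has a nonempty relatively open
subset that is solvable.
\end{thm}

\begin{proof}
All topological terms refer to $\cF$. Suppose that the conclusion fails. By
Remark \ref{local}, every solvable subset of $\cF$ is then nowhere dense.

\smallskip\noindent{\em Step 1: Choosing a depth.}
Call $(k,\cU,o)$ {\em admissible} if $k\geq-1$, the set $\cU$ is open and
nonempty, $o$ is a vertex of row $0$ joined to $z$ by the same path in all
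mazes of $\cU$, and in all these mazes every rim vertex west of $o$ lies in
$C_k(o)$. We claim that an admissible triple exists.

Suppose not. Let the word $\gamma$ describe our fixed path, starting at $o$
say. By Remark \ref{climb}, $\gamma c_{|\gamma|}\in A_K$ for some $K$. Some
maze of $\cF$ has a rim vertex west of $o$ outside $C_K(o)$. In that maze
$C_K(o)$ has a west end $o'$, and by Proposition \ref{hops}(b) some
$w\in A_K$ takes $o'$ to $o$. Both facts persist on an open neighborhood.
On this neighborhood the following holds for each $k\geq K$:
\begin{quote}
for every $\rho$, some word in $A_k$ takes through $z$ every robot that
starts at a rim vertex $v$ with $o\in U_{k,\rho}(v)$.
\end{quote}
For $k=K$ use $L_{K,r}\,w\,\gamma c_{|\gamma|}$ with $r$ large. To pass from
$k$ to $k+1$, first apply $R_{k+1,\rho}$, which puts the robot at or east
of $o$. Then apply a west sweep of large radius, whose test is the word
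already found for $k$ and the resulting $\rho'$. Since a climbing word
brings any robot within distance $n$ of $z$ to the rim, the neighborhood is
solvable. This contradiction proves the claim.

Take an admissible triple with $k$ least. If $k=-1$, then a climbing word
followed by $L_{r,r}$, with $r$ large, takes the robot to $o$, and $\cU$ is
solvable. So $k\geq0$. From now on {\em cell} means $(k-1)$-cell of the
rim, and {\em hop} means $(k-1)$-hop.

Since $k$ is least, every nonempty open subset of $\cU$ contains mazes with
as many cells west of $o$ as we like. By Remark \ref{local}, the set
$\cU_\infty$ of mazes with infinitely many such cells is a dense $G_\delta$
in $\cU$. Number the cells west of $C_{k-1}(o)$ as $0,-1,-2,\dots$, and let
$p_i$ be the west end of cell $i$, when it has one. Shrink $\cU$ so that
cell $0$ is the same finite set, connected by the same paths, in all its
mazes, and so that one word, which we now call $\gamma$, leads from $p_0$
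to $z$ in all of them.

\smallskip\noindent{\em Step 2: Finitely many hops suffice.}
Let $q=\gamma c_{|\gamma|}R_{r,r}$, where $r=|\gamma c_{|\gamma|}|$. This
word takes the rim to itself and moves no rim vertex west. Take the list of
east hops given by Lemma \ref{sweep}(i) for radius $2|q|$. In a maze of
$\cU_\infty$, call $i<0$ a {\em barrier} if no hop on the list takes $p_i$
to cell $i+1$. We claim that there are no barriers.

Otherwise let $b$ be the easternmost barrier of some maze. Choose
$L=L_{k-1,\rho}$ so that it takes each of the cells $b,\dots,0$ to its west
end. Let
$$t=Lh_1Lh_2\cdots Lh_mLq,$$
where $h_1,\dots,h_m$ are hops from the list that lead in turn from cell
$b+1$ to cell $0$. Then $t$ takes every robot in cell $b+1$ through $z$,
and it moves no robot to a more westerly cell.

Furthermore, $t$ takes no robot from the cells $\leq b$ beyond cell $b$.
Indeed, such a robot begins each $h_i$, and $q$, at or west of $p_b$. No
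$h_i$ takes it across, as $b$ is a barrier. If $q$ did, then Lemma
\ref{plane}(i) and (ii) would give $p_{b+1}\in U_{k,2|q|}(p_b)$, and $b$
would not be a barrier.

These properties of $t$ persist on an open neighborhood of the maze. There,
given $n$, bring the robot to the rim and then to or west of $p_{b+1}$.
Apply the east sweep through the cells with test $t$ and large radius.
Although $t$ need not lie in $A_{k-1}$, the proof of Lemma \ref{sweep}(ii)
still applies up to the arrival in cell $b+1$, since $t$ can only advance
the robot among the cells $\leq b$. So the robot executes $t$ from cell
$b+1$, and the neighborhood is solvable. This proves the claim.

Let $\lambda$ bound the lengths of the hops on the list. By Lemma
\ref{plane}(i), in every maze of $\cU_\infty$ each vertex $v$ of a cell
$i<0$ satisfies $p_{i+1}\in U_{k,2\lambda}(v)$. By density and Remark
\ref{local}, this holds throughout $\cU$. In particular all the cells
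$i\leq0$ are finite, and by Lemma \ref{plane}(ii) a single word
$L=L_{k-1,\rho}$ takes each of them to its west end.

By Lemma \ref{sweep}(i), finitely many hops, each followed by $L$, now
serve as east and west steps in all mazes of $\cU$. The words $c_rL$ give
condition 2 of Definition \ref{posts}. Thus the $p_i$ form a line of posts
in every maze of $\cU_\infty$.

For a word $w$ put $w^*=wc_{|w|}L_{r,r}L$, where $r=|wc_{|w|}|$. In every
maze of $\cU$ this word takes each post $p_i$ to a post $p_j$ with
$i-|w^*|\leq j\leq i$. Similarly, for each $n$ a single word takes every
robot within distance $n$ of $z$ to a post, whose index is bounded in terms
of $n$. To prove solvability we may therefore assume that the robot starts
at such a post.

\smallskip\noindent{\em Step 3: Discarding the periodic mazes.}
Consider a set of mazes in $\cU_\infty$ that all have the same displacement
sequences for $\gamma^*$ and for the east steps. This set is solvable. For
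there are finitely many possible indices for the robot; we move the largest
to $0$ by east steps, apply $\gamma^*$, and repeat with one possibility
fewer.

There are only countably many eventually periodic sequences. By Baire's
theorem, some $M\in\cU_\infty$ therefore has a displacement sequence that
is not eventually periodic. Alternative (A) of Theorem \ref{dichotomy}
holds for this $M$.

\smallskip\noindent{\em Step 4: Solving a neighborhood of $M$.}
Let $s$ be the number of east steps, and put $B=8s(|\gamma^*|+1)$. Choose a
word $w$ that merges infinitely many disjoint sets of $B$ posts of $M$. Put
$m=4s(|w^*|+1)$, and choose $K$ so that $m$ of these sets, $P_1,\dots,P_m$,
have their indices in $[-K,-1]$. Let $\mathcal V\subseteq\cU$ be an open
neighborhood of $M$ on which the posts $p_{-K},\dots,p_0$ are the same, and
on which $\gamma^*$, $w^*$ and the east steps act on them as in $M$.

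We generate instructions by moving tokens on these posts. Initially each of
them carries a token. Tokens obey the instructions, tokens that meet become
one token, and tokens that end a word west of $p_{-K}$ are discarded. We
repeatedly carry out the first applicable rule below.
\begin{enumerate}
\item If $p_0$ carries a token, remove it and issue $\gamma^*$.
\item If $P_1\cup\dots\cup P_m$ carries at least $2m$ tokens, issue $w^*$.
\item Issue the next east step, in cyclic order, and then put a token on
$p_{-K}$.
\end{enumerate}
Rules 1 and 2 reduce the number of tokens, so rule 3 is used infinitely
often. In any maze of $\mathcal V$, a robot that has not yet visited $z$ is
always either west of $p_{-K}$ or at a token. This is because it moves east
only under rule 3, and then by a single post.

Suppose that rules 1, 2 and 3 have been used $T_1$, $T_2$ and $T$ times.
Each use of rule 2 eliminates at least $m$ tokens, so
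$$T_2\leq\frac{T+K+1}{m}.$$
Trace each token removed by rule 1 back to its creation, choosing either
ancestor at a merger. Two of these histories never occupy the same post at
the same time. All but $K+1$ of them begin at $p_{-K}$, and each of those
occupies every one of the $mB$ posts of $P_1\cup\dots\cup P_m$ at the start
of some east step. Whenever an east step is issued, these posts carry fewer
than $2m$ tokens. Hence $(T_1-K-1)mB\leq2mT$, that is,
$$T_1\leq K+1+\frac{2T}{B}.$$

Now consider a robot that has not visited $z$. Each round of $s$ east steps
that is not interrupted by the other rules increases its index by at least
one. Each use of rule 1 or 2 interrupts at most one round, and lowers the
index by at most $|\gamma^*|$ or $|w^*|$ respectively. So the index has
increased by at least
$$\frac Ts-1-(|\gamma^*|+1)T_1-(|w^*|+1)T_2\;\geq\;\frac{T}{2s}-C,$$
where $C$ depends neither on $T$ nor on the maze. But the index is never
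positive. The robot must therefore visit $z$ within a time bounded in terms
of its initial index. Thus $\mathcal V$ is solvable, which is the final
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal G$ be the union of all open subsets of $\cM$ that can be
covered by countably many solvable sets. Since $\cM$ has a countable base,
$\mathcal G$ can be so covered. If its complement were nonempty, Theorem
\ref{open} would allow us to enlarge $\mathcal G$. So $\cM$ is a countable
union of solvable sets.

A component that misses a row or column has an extreme row or column.
Delete the edges outside the component, and choose a destination in it.
After a rotation and a translation we obtain a maze in one of countably
many spaces $\cM$. So all pairs consisting of such a component and a
destination are covered by countably many rotated and translated solvable
sets.

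List these sets so that each appears infinitely often. At stage $j$, append
a word that works for the $j$th set from distance $j+l$, where $l$ is the
length of everything written so far. Wherever the robot starts, it visits
the destination in all but finitely many of the stages devoted to a set
containing its maze.
\end{proof}

\begin{rem}\label{four}
Run this sequence in an arbitrary maze, and suppose that the robot never
goes above row $h$. For any $h'>h$, deleting all edges that reach above row
$h'$ does not change its trajectory. Applying Theorem \ref{main} for each
$h'$, we see that the robot visits every vertex of its original component
infinitely often. The other three directions are the same. So in every
maze, the robot either visits every accessible vertex infinitely often, or
visits every row and every column of $\Z^2$.
\end{rem}

\end{document}
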